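\documentclass[letterpaper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dc}{\mathrm{d}^c}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}_X}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\CM}{\mathscr{CM}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cuphat}{\mathbin{\hat\cup}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dual}[2]{\langle#1,#2\rangle}
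\DeclareMathOperator{\supp}{supp}

\title{Cup products, the Deligne pairing for singular metrics,\\
and hyperbolic metrics: a proof by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Aldrovandi showed that on a projective curve the cup product in
  Hermitian-holomorphic Deligne cohomology computes the norm on the
  Deligne pairing of two line bundles with good metrics in Mumford's
  sense. We give a short proof: the two sides change in the same way
  when a metric is rescaled, and for a suitable pair of smooth metrics
  both vanish identically. The same rescaling rule proves his companion
  theorem, that the hyperbolic metric is the critical point of the cup
  square of the logarithmic tangent bundle plus the area.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and statement of the results}

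Consider a connected smooth projective curve $X$ over $\CC$ and a finite
subset $D$, possibly empty. Deligne \cite{De} attaches to line bundles
$\sL$, $\sL'$ on $X$ a complex line $\dual{\sL}{\sL'}$. Rational
sections $s$, $s'$ with disjoint divisors give a generator
$\dual{s}{s'}$, and smooth hermitian metrics give a norm. Brylinski
\cite{Br} recovered this norm from the cup product in
Hermitian-holomorphic Deligne cohomology by means of $2$-gerbes.
Aldrovandi \cite{A1} did so by a calculation with \v{C}ech cocycles.

In \cite{A2} Aldrovandi passes to metrics which are singular along $D$
and good in the sense of Mumford \cite{Mu}. His main theorem
\cite[Thm.~5.2]{A2} says that a $2$-form $\omega$ representing the cup
product satisfies
\begin{equation}\label{eq:main}
  \frac{\ii}{\pi}\int_X\omega=\log\norm{\dual{s}{s'}}^2\,,
\end{equation}
where the norm is extended to such metrics by an integral formula of
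Gabber. Its companion \cite[Thm.~6.1]{A2} characterizes the hyperbolic
metric of $X\setminus D$ as the critical point of the cup square of
$T_X(-D)$ plus an area term. We prove both, as Theorems~\ref{thm:pairing}
and~\ref{thm:liouville} below.

The proofs in \cite{A2} evaluate the product for the given metrics. The
product is reduced to a \v{C}ech--de~Rham cocycle with dilogarithms,
assembled into a global form, and integrated by parts until Gabber's
formula appears. For the second theorem the cocycle is paired with a
triangulation and then varied. The reduction, the integrations by parts
and the variation rest on calculations in \cite{A1,TT}.

Our argument uses the freedom to change the metrics. By bilinearity,
multiplying one norm by $e^\phi$ changes the product by $\phi$ times the
curvature of the other, up to a coboundary. Gabber's integrand obeys the
same rule. Since $\phi$ may be singular along $D$, it is enough to treat
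\emph{one pair of smooth metrics}. We take $\norm{s}=1$ and
$\norm{s'}=1$ outside small neighborhoods of the respective divisors.
The product cocycle and Gabber's integrand are then both zero. Applying
the rule twice gives the variation of the cup square. Dilogarithms,
triangulations and the smooth case of \eqref{eq:main} are not needed.
The analysis consists of Green's identity and the estimate which makes
the integral in \eqref{eq:main} well defined.

Each ingredient has a history. The rescaling rule for Deligne's norm is
the usual change of metric formula, a standard way of reaching singular
metrics (cf.\ \cite{Bo,Re}). The vanishing is the classical argument for
relative cup products, which also underlies the $*$-product of Green
objects in \cite{Bu,BKK}. The use of $s$ and $s'$ as frames is taken
from \cite{A1,A2}. Our contribution is to combine these so that the
comparison reduces to a case in which there is nothing to compute. For
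other treatments of the pairing with logarithmically singular metrics
see \cite{Ku,BKK,Fr}, and for a cup product description of the line
$\dual{\sL}{\sL'}$ without its metric see \cite{AR}.

\subsection{Organization}

Section~\ref{sec:singular} fixes the growth conditions.
Section~\ref{sec:cup} sets out the product and proves the rescaling
rule. Only the product of two classes of weight one on a curve enters
the two theorems, and we do not discuss the other weights and dimensions
considered in \cite{A2}. The theorems are proved in
sections~\ref{sec:pairing} and~\ref{sec:hyperbolic}. From \cite{A1,A2}
we use definitions only.

\subsection{Conventions and notations}

We keep the normalizations of \cite{A2}: $\ZZ(p)=(2\pi\ii)^p\ZZ$,
$\pi_0=\operatorname{Re}$, $\pi_1=\ii\operatorname{Im}$, and
$\dc=\partial-\bar\partial$. On functions $\dc=\ii*\dd$, so
$\dd a\wedge\dc b=\dd b\wedge\dc a$. Put
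\[
  W(a,b)=a\,\dc b-b\,\dc a\,.
\]
For any functions $f,a,b$ the Leibniz rule gives Green's identity
\begin{equation}\label{eq:green}
  \dd\bigl(fW(a,b)\bigr)=a\,\dd(f\dc b)-b\,\dd(f\dc a)\,.
\end{equation}

Open covers $\{U_i\}$ are finite and ordered, and \v{C}ech cochains are
indexed by increasing sequences. On cochains with values in the degree
$p$ term of a complex, the total differential $\DD$ is the differential
of the complex plus $(-1)^p\delta$. The product of a $q$-cochain $x$ and
a cochain $y$ with values in degree $r$ is
\begin{equation}\label{eq:cech}
  (x\cuphat y)_{i_0\dots i_k}
  =(-1)^{qr}\,x_{i_0\dots i_q}\cuphat y_{i_q\dots i_k}\,.
\end{equation}
A divisor and its support are denoted by the same letter.

\section{Singular hermitian structures}\label{sec:singular}

\subsection{Forms with log-log growth}

Let $z$ be a coordinate centered at a point of $D$, and write
$z=e^{-t+\ii\theta}$. The Poincar\'e metric is
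$(\dd t^2+\dd\theta^2)/t^2$. A smooth form on $X\setminus D$ has
\emph{log-log growth} if near each point of $D$ its length in this
metric is $O((\log t)^N)$ for some $N$. It has \emph{Poincar\'e growth}
if one can take $N=0$.

\begin{definition}
  Let $\sF^k$ be the sheaf on $X$ of imaginary $k$-forms $\eta$, smooth
  off $D$, such that $\eta$ and $\dd\eta$ have log-log growth. Let $\sP$
  be the sheaf of real functions $a$, smooth off $D$, such that $a$,
  $\dd a$ and $\dd\dc a$ have log-log growth.
\end{definition}

The $\sF^k$ are modules over the smooth real functions on $X$. If
$a,b\in\sP$, then $a\,\dc b$ and $W(a,b)$ lie in $\sF^1$.

Two complexes are used in \cite{A2}. One consists of the \emph{good}
forms, for which $\eta$ and $\dd\eta$ have Poincar\'e growth. The other
consists of the \emph{pre-log-log} forms, for which $\eta$,
$\partial\eta$, $\bar\partial\eta$ and $\partial\bar\partial\eta$ have
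log-log growth. The imaginary forms of either kind are a subcomplex of
$\sF^\bullet$, so we can treat both at once. The following estimate is
standard (cf.\ \cite{Mu,BKK}).

\begin{lemma}\label{lem:stokes}
  Every form in $\sF^2(X)$ is absolutely integrable, and
  $\int_X\dd\eta=0$ for $\eta\in\sF^1(X)$.
\end{lemma}
\begin{proof}
  The first claim holds because
  $\int^\infty(\log t)^Nt^{-2}\,\dd t<\infty$. The circle $t=T$ has
  length $2\pi/T$, so the integral of $\eta$ over it is
  $O((\log T)^N/T)$. Apply Stokes' theorem and let $T\to\infty$.
\end{proof}

In particular $\int_X$ is the limit of the integrals over the
complements $X_\varepsilon$ of the $\varepsilon$-disks around $D$.

\subsection{Good metrics}

Let $\sL$ be a line bundle on $X$ with a smooth metric
$\rho=\norm{\cdot}^2$ over $X\setminus D$. We call $\rho$
\emph{pre-log-log} if $\log\norm{e}\in\sP$ for every local holomorphic
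frame $e$ of $\sL$. Its curvature $c_1(\rho)=\dd\dc\log\norm{e}$ then
lies in $\sF^2(X)$. Derivatives are always taken as forms away from the
singularities, and not as currents.

For a \emph{good} metric, $\norm{e}^{\pm1}=O(t^N)$ and the forms
$\partial\log\norm{e}$ and $\bar\partial\partial\log\norm{e}$ have
Poincar\'e growth. Good metrics, and in particular smooth ones, are
therefore pre-log-log. Any two pre-log-log norms on $\sL$ differ by a
factor $e^\phi$ with $\phi\in\sP(X)$.

\section{Cup product of hermitian line bundles}\label{sec:cup}

\subsection{The product on a curve}

With these growth conditions, the Hermitian-holomorphic Deligne
complexes of weights one and two of \cite{A2} are as follows, starting
in degree $0$:
\begin{gather*}
  \ZZ(1)\longrightarrow\sO\xrightarrow{\ \pi_0\ }\sP\,,\\
  \ZZ(2)\longrightarrow\sO\xrightarrow{(\dd,\pi_1)}
  \varOmega^1_X\oplus\sF^0
  \xrightarrow{(\eta,w)\mapsto\dd w-\pi_1\eta}
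  \sF^1\xrightarrow{\ \dd\ }\sF^2\,.
\end{gather*}
For $n,n'\in\ZZ(1)$, $x,y\in\sO$ and $a,b\in\sP$, the product is defined
by
\begin{equation}\label{eq:product}
  \begin{gathered}
    n\cuphat n'=nn'\,,\qquad n\cuphat y=ny\,,\qquad
    x\cuphat y=(x\,\dd y,\ \pi_1x\;\pi_0y)\,,\\
    x\cuphat b=W(\pi_0x,b)\,,\qquad a\cuphat b=a\,\dd\dc b\,,
  \end{gathered}
\end{equation}
and is zero in the remaining cases.\footnote{See \cite[Thm.~2.6 and
  (4.1)]{A2}. The term $\pi_1x\;\pi_0y$ is printed there with other
  coefficients; the Leibniz rule forces the one given here. This term
  does not involve the metrics, and its coefficient plays no role in
  the proof of Theorem~\ref{thm:pairing}.}
It is a map of complexes. Indeed, the Leibniz rule is immediate when a
factor lies in $\ZZ(1)$. The other cases are the identities
\[
  \dd(\pi_1x\;\pi_0y)-\pi_1(x\,\dd y)=-W(\pi_0x,\pi_0y)\,,\qquad
  \dd W(\pi_0x,b)=\pi_0x\;\dd\dc b\,,\qquad \dd\dc\pi_0y=0\,,
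\]
which follow from $\dd\pi_1x=\dc\pi_0x$ and \eqref{eq:green}.

Let $(\sL,\rho)$ be pre-log-log. Choose frames $e_i$ on a cover
$\{U_i\}$ and logarithms $\ell_{ij}$ of $e_j/e_i$. The class of
$(\sL,\rho)$ is that of the weight one cocycle
\[
  \ba=\bigl((\delta\ell)_{ijk},\ \ell_{ij},\ -a_i\bigr)\,,\qquad
  a_i=\log\norm{e_i}\,.
\]
Note that $\pi_0\ell_{ij}=a_j-a_i$. A second bundle $(\sL',\rho')$, with
data $e'_i$, $\ell'_{ij}$ and $b_i=\log\norm{e'_i}$, has a cocycle
$\bb$. The cup product is the class of $\ba\cuphat\bb$.

The weight two complex contains $\sF^\bullet[-2]$ as a subcomplex. We
write $\mathbf{c}\equiv\mathbf{c}'$ if
$\mathbf{c}-\mathbf{c}'=\DD\beta$ for a cochain $\beta$ \emph{with
  values in this subcomplex}. A form $\omega\in\sF^2(X)$
\emph{represents} $\mathbf{c}$ if $\mathbf{c}\equiv\omega$. Partitions
of unity act on the $\sF^k$, so $\sF^\bullet(X)$ maps
quasi-isomorphically to the total \v{C}ech complex of $\sF^\bullet$
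(the argument of \cite[\S8]{BT}). Hence two forms representing
$\mathbf{c}$ differ by an element of $\dd\sF^1(X)$. By
Lemma~\ref{lem:stokes} they have the same integral, which we denote by
$\int_X\mathbf{c}$.

\subsection{Rescaling a metric}

\begin{lemma}\label{lem:rescale}
  Keep the cover, frames and logarithms fixed, and let $\phi\in\sP(X)$.
  Up to $\equiv$, multiplying the norm of $\sL$ by $e^\phi$ adds
  $\phi\,c_1(\rho')$ to $\ba\cuphat\bb$, and multiplying the norm of
  $\sL'$ by $e^\phi$ adds $\phi\,c_1(\rho)$.
\end{lemma}
\begin{proof}
  Rescaling adds the $0$-cochain $-\phi$ to the cocycle concerned. By
  \eqref{eq:product}, $(-\phi)\cuphat\bb=\phi\,c_1(\rho')$. The cochain
  $\ba\cuphat(-\phi)$ has two components, $a_i\,\dd\dc\phi$ on $U_i$ and
  $-W(a_j-a_i,\phi)$ on $U_i\cap U_j$. Since $\DD=\dd-\delta$ on
  cochains with values in $\sF^1$, identity \eqref{eq:green} with $f=1$
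  gives
  \[
    \ba\cuphat(-\phi)=\phi\,c_1(\rho)+\DD\{W(a_i,\phi)\}\,.\qedhere
  \]
\end{proof}

\section{Deligne pairing}\label{sec:pairing}

\subsection{Reminder on the norm}

Let $s$, $s'$ be nonzero rational sections of $\sL$, $\sL'$ whose
divisors $E$, $E'$ are disjoint. The divisors may meet $D$. (In
\cite{A2} the bundles are written as $\sO(E)$ and $\sO(E')$, and both
sections are called $\mathbf{1}$.) Put $u=\log\norm{s}$ and
$v=\log\norm{s'}$. Choose smooth real functions with $f_1+f_2=1$, such
that $f_1=0$ near $E'$ and $f_2=0$ near $E$. Gabber's integrand is
\begin{equation}\label{eq:gabber}
  G(u,v)=v\,\dd(f_1\dc u)+u\,\dd(f_2\dc v)\,.
\end{equation}
Expanding it gives the four terms of \cite[(5.2)]{A2}. It equals
$v\,c_1(\rho)$ near $E$ and $u\,c_1(\rho')$ near $E'$. Since $u\in\sP$
off $E$ and $v\in\sP$ off $E'$, it lies in $\sF^2(X)$.

\begin{definition}[{\cite[Def.~5.1]{A2}}]\label{def:norm}
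  $\displaystyle\log\norm{\dual{s}{s'}}^2=\frac{\ii}{\pi}\int_XG(u,v)$.
\end{definition}

For smooth metrics this is Deligne's norm \cite[\S6]{De}. Indeed
$G(u,v)=v\,c_1(\rho)+\dd(f_2W(u,v))$ by \eqref{eq:green}. As
$\dc\log\abs{z}=\ii\,\dd\theta$, Stokes' theorem gives the usual formula
$\log\norm{\dual{s}{s'}}=\frac{\ii}{2\pi}\int_Xv\,c_1(\rho)+u(E')$.

\subsection{Pairing for good line bundles}

Replacing $s$ by $\lambda s$ multiplies $\dual{s}{s'}$ by
$\lambda^{\deg\sL'}$. So the left side of \eqref{eq:main} must also be
normalized by the sections. In \cite{A2} this is done in the course of
the proof, by using $s$ as the frame of $\sL$ on $X\setminus E$ and $s'$
as the frame of $\sL'$ on $X\setminus E'$. We put the same choice into
the statement, on a cover fine enough for the logarithms to exist.

\begin{definition}\label{def:adapted}
  The cocycles $\ba$, $\bb$ are \emph{adapted} to $s$, $s'$ if there is
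  an index $m$ such that:
  \begin{enumerate}
  \item $\overline{U}_i\cap E=\varnothing$ and $e_i=s$ for $i\le m$, and
    $\ell_{ij}=0$ for $i<j\le m$;
  \item $\overline{U}_i\cap E'=\varnothing$ and $e'_i=s'$ for $i>m$, and
    $\ell'_{ij}=0$ for $m<i<j$.
  \end{enumerate}
\end{definition}

These conditions do not involve the metrics. To meet them, cover $X$ by
geodesically convex disks so small that no closure meets both $E$ and
$E'$, and list first those whose closure misses $E$. If the frames are
restricted from the cover $\{X\setminus E,\,X\setminus E'\}$, then
$\ba\cuphat\bb$ is the restriction of the two-term cocycle used in
\cite{A2}. Thus the form \cite[(5.4)]{A2} is among the forms $\omega$ in
the theorem.

\begin{theorem}\label{thm:pairing}
  Let $\sL$ and $\sL'$ carry good, or more generally pre-log-log,
  metrics along $D$, and let $\ba$, $\bb$ be adapted to $s$, $s'$. Then
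  \begin{equation}\label{eq:congruence}
    \ba\cuphat\bb\equiv G(u,v)\,.
  \end{equation}
  In particular the cup product is represented by a $2$-form, and every
  form $\omega$ representing it satisfies
  \[
    \lim_{\varepsilon\to0}\frac{\ii}{\pi}\int_{X_\varepsilon}\omega
    =\log\norm{\dual{s}{s'}}^2\,.
  \]
\end{theorem}

\begin{proof}
  Multiplying the norm of $\sL$ by $e^\phi$, with $\phi\in\sP(X)$, adds
  $G(\phi,v)$ to $G(u,v)$. By \eqref{eq:green},
  \[
    G(\phi,v)=\phi\,c_1(\rho')+\dd\bigl(f_1W(v,\phi)\bigr)\,,
  \]
  and $f_1W(v,\phi)\in\sF^1(X)$ because $f_1$ vanishes near $E'$.
  Symmetrically, $G(u,\phi)\equiv\phi\,c_1(\rho)$. By
  Lemma~\ref{lem:rescale}, the difference of the two sides of
  \eqref{eq:congruence} is therefore independent of the metrics, up to
  $\equiv$. It suffices to prove \eqref{eq:congruence} for one pair of
  metrics.

  The compact set $\supp f_2\cup\bigcup_{i\le m}\overline{U}_i$ misses
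  $E$, so $\sL$ has a smooth metric with $u=0$ on this set. To obtain
  one, multiply any smooth norm by $\norm{s}^{-\chi}$, where $\chi$ is a
  smooth function equal to $1$ on the set and to $0$ near $E$. Likewise,
  give $\sL'$ a smooth metric with $v=0$ on
  $\supp f_1\cup\bigcup_{i>m}\overline{U}_i$.

  For these metrics both terms of \eqref{eq:gabber} vanish. Moreover
  $\ba_{i_0\dots i_q}=0$ if $i_q\le m$, and $\bb_{i_q\dots i_k}=0$ if
  $i_q>m$. So each term \eqref{eq:cech} of $\ba\cuphat\bb$ has a zero
  factor, and both sides of \eqref{eq:congruence} are zero.

  The last assertion follows from Lemma~\ref{lem:stokes} and
  Definition~\ref{def:norm}.
\end{proof}

The proof also shows that Definition~\ref{def:norm} does give a norm on
$\dual{\sL}{\sL'}$ for singular metrics. The increments
$\int\phi\,c_1$ do not involve $s$, $s'$ or $f_1$, so
$\norm{\dual{s}{s'}}$ is a fixed multiple of Deligne's norm for any
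given pair of smooth metrics.

\begin{remark}[The two growth conditions]
  A form representing the product in the good or the pre-log-log complex
  also represents it in $\sF^\bullet$. So the theorem contains both
  cases of \cite[Thm.~5.2]{A2}. In fact all our primitives are locally
  of the form $fW(a,b)$, with $f$ smooth and $a,b\in\sP$, so
  \eqref{eq:congruence} itself holds in the pre-log-log complex. If the
  metrics are good and the $a_i$, $b_i$ are good functions, hence
  bounded near $D$, these primitives are good and
  \eqref{eq:congruence} holds in the good complex.
\end{remark}

\begin{remark}[Other normalizations]\label{rem:other}
  Take any cover, frames and logarithms, and any cochain $\tau$,
  independent of the metrics, such that the cocycle
  $\ba\cuphat\bb-\DD\tau$ has values in $\sF^\bullet[-2]$. This is the
  role of the dilogarithms in \cite[Lemma~4.4]{A2}.
  Lemma~\ref{lem:rescale} applies unchanged. Hence
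  $\frac{\ii}{\pi}\int_X(\ba\cuphat\bb-\DD\tau)$ differs from
  $\log\norm{\dual{s}{s'}}^2$ by a constant independent of the metrics.
  It is therefore $\log\norm{\xi}^2$ for a fixed generator $\xi$ of
  $\dual{\sL}{\sL'}$.
\end{remark}

\section{Extremal hyperbolic metrics}\label{sec:hyperbolic}

\subsection{Preliminaries}

Suppose that $X\setminus D$ is hyperbolic, and let $\sL=T_X(-D)$. Let
$\CM$ be the set of conformal metrics $\rho\abs{\dd z}^2$ on
$X\setminus D$ which have finite area and are pre-log-log as metrics on
$\sL$. It contains the good conformal metrics of \cite{A2}, and it is
stable under multiplication by $e^\sigma$ for $\sigma$ smooth and real
on $X$. It contains the complete hyperbolic metric $\rho_{\mathsf{hyp}}$:
in a suitable coordinate at a cusp this is the Poincar\'e metric, for
which $\log\norm{z\,\partial/\partial z}=-\log t$.

Write $\omega_\rho=\frac{\ii}{2}\rho\,\dd z\wedge\dd\bar z$ for the area
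form and $K_\rho=-2\rho^{-1}(\log\rho)_{z\bar z}$ for the Gaussian
curvature. Then $\ii\,c_1(\rho)=K_\rho\,\omega_\rho$, so the Liouville
equation $c_1(\rho)=\ii\,\omega_\rho$ says that $K_\rho=-1$.

\subsection{The Liouville equation}

Fix two rational sections $s$, $s'$ of $\sL$ with disjoint divisors. Let
$\ba$, $\bb$ be cocycles adapted to them, both for $(\sL,\rho)$, and set
\[
  S(\rho)=\frac{\ii}{2\pi}\int_X\ba\cuphat\bb
  +\frac{1}{2\pi}\int_X\omega_\rho
  =\log\norm{\dual{s}{s'}}+\frac{1}{2\pi}\int_X\omega_\rho\,.
\]
By Remark~\ref{rem:other}, any other normalization of the cup square
changes $S$ by a constant.

\begin{theorem}\label{thm:liouville}
  For $\rho\in\CM$ the following are equivalent:
  \begin{enumerate}
  \item $\frac{\dd}{\dd r}\big|_{r=0}S(e^{r\sigma}\rho)=0$ for every
    smooth real function $\sigma$ on $X$;
  \item $K_\rho=-1$;
  \item $\rho=\rho_{\mathsf{hyp}}$.
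  \end{enumerate}
  Moreover, $\rho_{\mathsf{hyp}}$ is the unique minimum of $S$ on $\CM$.
\end{theorem}

\begin{proof}
  Any metric in $\CM$ is $e^\sigma\rho$ with $\sigma\in\sP(X)$. Apply
  Lemma~\ref{lem:rescale} with $\phi=\sigma/2$ to each factor in turn.
  Up to $\equiv$, the cup square changes by
  \[
    \tfrac12\sigma\,c_1(\rho)+\tfrac12\sigma\,c_1(e^\sigma\rho)
    =\sigma\,c_1(\rho)+\tfrac14\sigma\,\dd\dc\sigma
    \equiv\sigma\,c_1(\rho)-\tfrac14\,\dd\sigma\wedge\dc\sigma\,,
  \]
  since $\sigma\,\dc\sigma\in\sF^1(X)$. As
  $\dd\sigma\wedge\dc\sigma=\ii\,\abs{\dd\sigma}_\rho^2\,\omega_\rho$,
  we obtain
  \begin{equation}\label{eq:variation}
    S(e^\sigma\rho)-S(\rho)=\frac{1}{2\pi}\int_X
    \Bigl(\tfrac14\abs{\dd\sigma}_\rho^2+K_\rho\,\sigma+e^\sigma-1\Bigr)
    \,\omega_\rho\,.
  \end{equation}
  A smooth $\sigma$ is bounded and the area is finite, so we may
  differentiate under the integral. The derivative in (1) is
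  $\frac{1}{2\pi}\int_X\sigma\,(K_\rho+1)\,\omega_\rho$, and hence (1)
  and (2) are equivalent.

  If $K_\rho=-1$, the integrand in \eqref{eq:variation} is at least
  $e^\sigma-1-\sigma$, which is nonnegative and vanishes only where
  $\sigma=0$. So $\rho$ is the unique minimum of $S$. This applies to
  $\rho_{\mathsf{hyp}}$, which proves the last assertion and the
  equivalence of (2) and (3).
\end{proof}

\begin{remark}
  For $D=\varnothing$, formula \eqref{eq:variation} is the familiar
  transformation law of the Liouville action, cf.\ \cite[\S2]{TT}.
\end{remark}

\end{document}
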